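\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{protocol}{Protocol}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{Two-party cryptography from unstructured devices}
\author{Claude}
\date{Autonomous unpublished manuscript}

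\begin{document}
\maketitle

\begin{abstract}
Commitment and oblivious transfer are possible when the adversary's quantum storage is limited. Kaniewski and Wehner proposed a device-independent protocol for this setting, based on the CHSH inequality, and left open its security against general attacks on devices with memory.
We prove that it is secure for every CHSH violation and determine its optimal min-entropy rate. The proof is an entropy accumulation theorem, valid for any Bell test, against an adversary who holds the other half of every entangled pair and measures all of them jointly.
It yields device-independent oblivious transfer at error rates up to $2.8\%$. Earlier protocols for arbitrary devices needed an almost perfect Magic Square strategy.
We also show that a correlation supports device-independent string commitment if and only if it is Bell nonlocal.
\end{abstract}

\section{Introduction}
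\subsection{Commitment and Oblivious Transfer}
In oblivious transfer (OT), Alice holds two strings and Bob learns one of them without disclosing which. This primitive suffices for general secure computation~\cite{Kil}. In a commitment, Alice fixes a message that stays hidden from Bob until she opens it. Quantum communication alone provides neither task~\cite{May,LC}. Both become possible if the adversary's quantum memory is small~\cite{DFSS,DFRSS} or noisy~\cite{WST,KWW}.

Wu, Hayashi and Tomamichel~\cite{WHT} showed that commitment needs no round-by-round description of the adversary's channel. Two global min-entropy bounds are enough. One gives hiding through hashing. The other gives binding, when combined with a count of the outputs that are compatible with two openings. They derive both bounds in the noisy-storage model, the second from a one-round uncertainty relation and a martingale inequality. That derivation trusts the honest party's measurements. The present work carries their approach to the case where the measurement devices are themselves unstructured.

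\subsection{The Device-Independent Model}
A protocol is device-independent (DI) if it stays secure when the dishonest party has built all quantum devices. Without further assumptions, DI commitment achieves only constant cheating probabilities~\cite{Sil,AMPS}. Negligible errors are possible under relativistic~\cite{AK} or computational~\cite{BCJZ} assumptions.

Kaniewski and Wehner~\cite{KW} began the study of DI cryptography in the noisy-storage model. Their protocol uses a CHSH test to realize weak string erasure~\cite{KWW}, in which Alice obtains a string that Bob cannot guess and Bob obtains a random substring. They proved security for memoryless devices, and for devices with memory against a restricted class of sequential attacks. Ribeiro et al.~\cite{Rib} improved the storage bound, again for memoryless devices. Security against general attacks on devices with memory remained open.

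Batra, Chakraborty, Jain and Kapshikar~\cite{BCJK} later gave a different OT protocol, which is composable and secure for arbitrary devices. Their proof treats adversaries without long-term quantum memory, and they indicate how a linear amount can be absorbed. It rests on parallel repetition and on the rigidity of the Magic Square game, so the honest devices must be within a small constant of perfect. It does not cover the CHSH protocol or weak Bell violations.

In key distribution, devices with memory are handled at optimal rates by entropy accumulation~\cite{DFR,MFSR}, or by classical arguments if the eavesdropper has no long-term quantum memory~\cite{PMLA}. As noted in~\cite{BCJK,BCJZ}, entropy accumulation does not directly carry over to two distrustful parties. Dishonest Bob holds the other half of each pair, so Alice's outputs may have no entropy at all given his quantum state. Entropy appears only when the storage bound forces him to measure. That measurement acts on all rounds at once, and he chooses it knowing which rounds were tested.

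\subsection{Contributions}
We prove three results.

First, we settle the problem of~\cite{KW}. For any Bell test, the smooth min-entropy rate against general attacks on devices with memory equals the one-round value $\lambda$ of a conditional Shannon entropy (Theorems~\ref{thm:main} and~\ref{thm:opt}). For CHSH value $S$ we determine $\lambda(S)$ and show
\[
\lambda(S)\ge \frac12-\frac S8\sqrt{8-S^2}.
\]
This is positive for all $S>2$ and reaches $1/2$ at $S=2\sqrt2$. The memoryless analyses~\cite{KW,Rib}, which concern the non-smooth min-entropy, reach $0.228$.

Second, we obtain DI OT whenever $\lambda(S)>h(Q)$, where $Q$ is the error rate in matching bases (Theorem~\ref{thm:ot}). With ideal devices the tolerated storage is one quarter of the transmitted qubits, as in the protocol of~\cite{DFRSS} for trusted devices.

Third, we show that every nonlocal correlation gives DI string commitment at a positive rate against linear storage, and that no local correlation gives DI commitment (Theorems~\ref{thm:com} and~\ref{thm:iff}). Commitment from weak nonlocality was previously studied for \emph{trusted} boxes~\cite{WW,WWW}, where even some local correlations suffice.

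\section{Preliminaries}
\subsection{Basic notation}
Logarithms are to base $2$, and $h$ is the binary entropy. Bold letters denote strings of length $n$. Hilbert spaces have finite but arbitrary dimension. We write $P(a|k)$ for a conditional probability, and $P(A|K)$ for the random variable obtained by substituting $A$ and $K$. Table~\ref{tab:not} lists recurring symbols.

\begin{table}[h]
\caption{Recurring symbols}\label{tab:not}
\centering
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$X,Y$ and $A,B$ & Inputs and outputs of the Bell test\\
$V,\ \omega$ & Bell score and acceptance threshold\\
$\tau$ & Probability of a test round\\
$K,\ q$ & Adversary's classical record and storage size\\
$\lambda(\omega)$ & One-round uncertainty at score $\omega$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Entropic quantities}
We use the Shannon entropy $H$, the mutual information $I$ and the quantum relative entropy $D$; see~\cite{Tom}. For a subnormalized state $\sum_x|x\rangle\langle x|\otimes\rho_x$ on $XE$, the guessing probability is $p_{\rm guess}=\max\sum_x\tr(M_x\rho_x)$, with the maximum over measurements on $E$. The min-entropy is $H_{\min}(X|E)=-\log p_{\rm guess}$. Its smooth version $H_{\min}^\delta$ is the maximum over subnormalized states within generalized trace distance $\delta$. Deleting an event of probability $\delta$ moves a state by at most $\delta$.

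\begin{lemma}[Leftover hashing~\cite{TSSR}]\label{lem:lhl}
Let $\rho_{XE}$ be subnormalized with $X$ classical, and let $f$ be an independent $2$-universal hash function with $\ell$ output bits. Then
\[
\tfrac12\big\|\rho_{f(X)fE}-2^{-\ell}\mathbb{I}\otimes\rho_{fE}\big\|_1\le\tfrac12\sqrt{2^\ell p_{\rm guess}}.
\]
\end{lemma}

\begin{lemma}\label{lem:uhl}
Let $\varphi_{YKU}$ be a state with $Y,K$ classical, and let $p$ be a distribution of $Y$. There is a state $\varphi'_{YKU}$ with $Y,K$ classical such that $\varphi'_{YU}=p\otimes\varphi_U$ and
\[
\|\varphi-\varphi'\|_1\le2\sqrt{\ln2\cdot D(\varphi_{YU}\|p\otimes\varphi_U)}.
\]
\end{lemma}
\begin{proof}
The fidelity $F$ of $\varphi_{YU}$ and $p\otimes\varphi_U$ satisfies $F^2\ge2^{-D}\ge1-D\ln 2$. By Uhlmann's theorem, some extension of $p\otimes\varphi_U$ has fidelity $F$ with $\varphi$, and hence trace-norm distance at most $2\sqrt{1-F^2}$. Dephasing $Y$ and $K$ preserves its marginal and does not increase the distance.
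\end{proof}

\subsection{Devices and storage}
Honest parties have trusted randomness and classical computation. Their quantum devices are of the following kind.

\begin{definition}[Unstructured device]
An unstructured device is built by the dishonest party. It may receive arbitrary quantum systems from that party, keep unlimited quantum memory and apply arbitrary operations. Nothing leaves it except the classical outputs handed to its owner, and it is not used again after the protocol.
\end{definition}

Each protocol contains one \emph{wait}, which begins after the honest party has finished using its device. At the wait, the adversary reduces everything it holds to a classical record $K$ and a quantum register. The register passes through a storage channel $\cF$. The adversary is otherwise unrestricted.

We say that the storage has \emph{size $q$} if there is a state $\sigma$ with $\cF(\rho)\le2^q\sigma$ for all states $\rho$. A perfect memory of $q$ qubits has size $q$. A memory of $k$ qubits, each kept with probability $r$ and otherwise depolarized, has size $k\log(1+r)$, because its output is at most $(r+\frac{1-r}2)^k\,\mathbb{I}$. The \emph{erased experiment} is the one in which the output of $\cF$ is replaced by $\sigma$.

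\begin{lemma}\label{lem:erase}
The probability of any event is at most $2^q$ times its probability in the erased experiment.
\end{lemma}
\begin{proof}
Condition on all classical data at the start of the wait. Their distribution is the same in both experiments. The probability of the event is then a positive linear function of the stored state, which is at most $2^q\sigma$.
\end{proof}

\section{Weak String Erasure from Unstructured Devices}
\subsection{Task Definition}
Fix finite input sets $\cX,\cY$, finite output sets $\cA,\cB$ and a real function $V(x,y,a,b)$. Alice wants to infer, from a high average of $V$, that her outputs are hard to guess even after she announces her inputs. We first quantify this for a single round.

\begin{definition}[One-round uncertainty]
A one-round strategy consists of a bipartite state and the following measurements. On the first system there is one for each $x\in\cX$, with outcome $A$. On the second system there is one for each $y\in\cY$, with outcome $B$, and one further measurement, with outcome $K$. For independent uniform $X,Y$, the \emph{score} of the strategy is $\E V(X,Y,A,B)$. Let $\omega_Q$ be the supremum of all scores, and put
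\[
\lambda(\omega)=\inf\{H(A|X,K):\ \text{score}\ge\omega\}.
\]
\end{definition}

The measurement giving $K$ is an alternative to those giving $B$. They need not be compatible. The function $\lambda$ is nondecreasing. It is convex, since strategies can be mixed using a shared flag that is included in $K$. Hence, for each $\omega<\omega_Q$, there is a slope $\mu\ge0$ such that every one-round strategy satisfies
\begin{equation}\label{eq:tangent}
H(A|X,K)\ge\lambda(\omega)+\mu\,(\text{score}-\omega).
\end{equation}

\subsection{Protocol}
Protocol~\ref{pt:wse} is that of~\cite{KW}, written for a general Bell test and with a slightly different normalization of the test statistic. Alice has a source of pairs, a main device and a testing device. We take $n=m^2$ for an integer $m$.

\begin{protocol}[Weak string erasure]\label{pt:wse}
For $i=1,\dots,n$:
\begin{enumerate}
\item One half $D_i$ of a pair enters the main device.
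\item Alice draws $Y_i$ from the distribution $p$ that equals $\bot$ with probability $1-\tau$ and is otherwise uniform on $\cY$. If $Y_i\ne\bot$ (a \emph{test round}), the other half and $Y_i$ go to the testing device, which returns $B_i$. If $Y_i=\bot$ (a \emph{key round}), the other half goes to Bob.
\item Alice enters a uniform $X_i\in\cX$ into the main device and reads $A_i$. In a key round, Bob enters a uniform $X_i'\in\cX$ into his device and reads $A_i'$.
\end{enumerate}
The parties then wait. Alice accepts if there were at most $2\tau n$ test rounds and
\[
\hat V:=\frac1{\tau n}\sum_{i:Y_i\ne\bot}V(X_i,Y_i,A_i,B_i)\ge\omega .
\]
If she accepts, she announces $\bX$, and Bob keeps the key rounds with $X_i'=X_i$.
\end{protocol}

Bob sends nothing, so Alice learns nothing about the rounds he keeps. If Bob is dishonest, the main device is unstructured, and we regard the source and the testing device as parts of Bob. He learns $Y_i$ as soon as $D_i$ has entered the main device. He supplies $B_i$, may prepare $D_{i+1}$ adaptively, and may act jointly on everything he holds. We include $\bY$ and $\bB$ in his record $K$, with $B_i$ set to a fixed symbol in key rounds.

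\begin{theorem}[Main result]\label{thm:main}
Let $\omega<\omega_Q$ and $\tau,\varepsilon\in(0,1)$, and let $\mu$ be as in~\eqref{eq:tangent}. Put
\[
\eta=\frac{\varepsilon}{2|\cA|},\qquad
\Gamma=\max\Big\{\frac{\log(1/\eta)}{1-\tau},\ \frac{\mu\max|V|}{\tau}\Big\},\qquad
\kappa=(1-\tau)(\lambda(\omega)-3\varepsilon)n .
\]
For every attack on Protocol~\ref{pt:wse},
\begin{equation}\label{eq:main}
\Pr\big[\hat V\ge\omega\ \text{ and }\ P(\bA|\bX,K)>2^{-\kappa}\big]\le\delta_n:=(\sqrt n+1)\exp\Big(-\frac{\varepsilon^2\sqrt n}{4\Gamma^2}\Big).
\end{equation}
\end{theorem}

The next corollary is the DI counterpart of the entropic constraint on dishonest Bob in~\cite{WHT}.

\begin{corollary}\label{cor:wse}
Let Bob have storage of size $q$, let $E$ be his final system, and let $\bA_{\rm key}$ be Alice's outputs in key rounds. The subnormalized state in which Alice accepts satisfies
\[
H_{\min}^{\delta_n}(\bA_{\rm key}|E)\ge\kappa-q-2\tau n\log|\cA| .
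\]
\end{corollary}
\begin{proof}
Delete the event in~\eqref{eq:main}. In the erased experiment, a guess of $\bA_{\rm key}$ covers at most $|\cA|^{2\tau n}$ remaining values of $\bA$, each of conditional probability at most $2^{-\kappa}$. Now apply Lemma~\ref{lem:erase}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Given $K$, the device produces a classical random process, so we can use a martingale argument as in~\cite{DFRSS,WHT}. The difficulty is that $K$ fixes the test positions and may steer the device accordingly. We show that steering of this kind has little effect on the average over a block of $m$ rounds, except for a very unlikely set of records. The use of Uhlmann's theorem after conditioning is borrowed from parallel repetition~\cite{JPY}.

\textbf{Step 1:} Preparation.

Nothing that Bob sees before the wait depends on $\bX$ or $\bA$. We may therefore postpone all operations of the main device until $K$ has been produced. Include the initial memory of the device in $D_1$ and trace out Bob's quantum register. This leaves a state of $K,D_1,\dots,D_n$ with one useful property:
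\begin{equation}\label{eq:causal}
Y_i\text{ has distribution $p$ and is independent of }(Y_1,\dots,Y_{i-1},D_1,\dots,D_i).
\end{equation}

Let $T_i=(X_1,A_1,\dots,X_i,A_i)$ and $\pi_i=P(A_i|X_i,T_{i-1},K)$. On conditions of probability zero, we fix this conditional distribution arbitrarily. Since $X_i$ is uniform given $(T_{i-1},K)$, and $\bX$ is uniform given $K$,
\begin{equation}\label{eq:prod}
P(\bA|\bX,K)=\prod_{i=1}^n\pi_i .
\end{equation}
Define the gain of round $i$ by
\[
W_i=\begin{cases}-\dfrac{\log(\pi_i+\eta)}{1-\tau}&\text{if }Y_i=\bot,\\[2ex]-\dfrac{\mu}{\tau}\,V(X_i,Y_i,A_i,B_i)&\text{otherwise.}\end{cases}
\]
Then $|W_i|\le\Gamma$. From now on $W_i$ is a fixed function of $(Y_i,K,T_i)$, which we also evaluate in other states. Put $w=\lambda(\omega)-\mu\omega-\varepsilon$.

\textbf{Step 2:} One round with an independent test choice.

Let $G$ denote $T_{i-1}$ together with the quantum system on which the device acts in round $i$. Consider any state of $Y_i,K,G$ in which $Y_i,K,T_{i-1}$ are classical and the marginal on $Y_iG$ is a product $p\otimes\rho_G$. We claim that running round $i$ on it gives
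\begin{equation}\label{eq:one}
\E W_i\ge w .
\end{equation}

For each $y\in\cY$, conditioning on $Y_i=y$ and reading $B_i$ from $K$ decomposes $\rho_G$ into an ensemble. For $Y_i=\bot$, reading $(K,T_{i-1})$ gives another decomposition of $\rho_G$. Every decomposition of a state arises from a measurement on its purification~\cite{HJW}. We thus obtain a one-round strategy, whose further measurement has outcome $(K,T_{i-1})$.

As a function of $A_i$, the ratio $(\pi_i+\eta)/(1+|\cA|\eta)$ is a probability distribution, and $\log(1+|\cA|\eta)\le\varepsilon$. Since cross-entropy is at least entropy,
\[
\E W_i\ge H(A_i|X_i,K,T_{i-1},Y_i=\bot)-\varepsilon-\mu\cdot\text{score}.
\]
Inequality~\eqref{eq:tangent} now gives~\eqref{eq:one}.

\textbf{Step 3:} One block, conditioned on Bob's record.

Fix a block $J=\{s+1,\dots,s+m\}$ and a value $t$ of $T_s$ with positive probability. Define
\[
g(k,t)=\E\Big[\sum_{i\in J}W_i\,\Big|\,K=k,T_s=t\Big],\qquad
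\cK=\{k:g(k,t)<m(w-\varepsilon)\},
\]
and $\gamma=\Pr[K\in\cK\,|\,T_s=t]$. We claim that
\begin{equation}\label{eq:block}
\gamma\le\exp\big(-\varepsilon^2m/(4\Gamma^2)\big).
\end{equation}

Assume $\gamma>0$. Let $\rho$ be the state after the device has run $s$ rounds, conditioned on $T_s=t$. Let $\varphi$ be $\rho$ further conditioned on $K\in\cK$. As $K$ is classical, $\varphi\le\rho/\gamma$.

For $i\in J$, let $U_i$ consist of the device memory after round $s$, the systems $D_{s+1},\dots,D_i$ and the variables $Y_{s+1},\dots,Y_{i-1}$. The first $s$ rounds act only on $D_1,\dots,D_s$, so~\eqref{eq:causal} gives $\rho_{Y_iU_i}=p\otimes\rho_{U_i}$. With $\Delta_i=D(\varphi_{Y_iU_i}\|p\otimes\varphi_{U_i})$, it follows that
\[
D(\varphi_{Y_iU_i}\|\rho_{Y_iU_i})=\Delta_i+D(\varphi_{U_i}\|\rho_{U_i}).
\]
For $i>s+1$, the register $U_i$ contains $Y_{i-1}U_{i-1}$. By data processing, the last term is then at least $D(\varphi_{Y_{i-1}U_{i-1}}\|\rho_{Y_{i-1}U_{i-1}})$. Summing over the block yields
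\begin{equation}\label{eq:chain}
\sum_{i\in J}\Delta_i\le D(\varphi\|\rho)\le\log(1/\gamma).
\end{equation}

For each $i\in J$, apply Lemma~\ref{lem:uhl} to $\varphi_{Y_iKU_i}$. In the resulting state $\varphi'$, the variable $Y_i$ is independent of $U_i$. Rounds $s+1,\dots,i-1$ of the device act only on $U_i$, so after running them we are in the situation of Step~2. Hence $\E_{\varphi'}W_i\ge w$, and
\[
\E_\varphi W_i\ge w-2\Gamma\sqrt{\Delta_i\ln2}.
\]
On the other hand, $\E_\varphi\sum_{i\in J}W_i$ is an average of $g(k,t)$ over $k\in\cK$. By~\eqref{eq:chain} and concavity of the square root,
\[
w-\varepsilon>\frac1m\sum_{i\in J}\E_\varphi W_i\ge w-2\Gamma\sqrt{\frac{\ln(1/\gamma)}m}.
\]
This proves~\eqref{eq:block}.

\textbf{Step 4:} Summing the blocks.

Divide the rounds into $m$ consecutive blocks. By~\eqref{eq:block} and a union bound, all $m$ conditional means $g(K,T_s)$ are at least $m(w-\varepsilon)$, except with probability $m\exp(-\varepsilon^2m/(4\Gamma^2))$.

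The block sums lie in $[-\Gamma m,\Gamma m]$ and are adapted to the filtration $(K,T_{jm})_{j=0,\dots,m}$. By the Azuma--Hoeffding inequality, their total falls short of the total of their conditional means by more than $\varepsilon n$ with probability at most $\exp(-\varepsilon^2m/(2\Gamma^2))$. Therefore $\sum_iW_i\ge n(w-2\varepsilon)$ except with probability $\delta_n$. If this holds and $\hat V\ge\omega$, then~\eqref{eq:prod} gives
\[
-\log P(\bA|\bX,K)\ge-\sum_{i:Y_i=\bot}\log(\pi_i+\eta)=(1-\tau)\Big(\sum_iW_i+\mu n\hat V\Big)\ge\kappa .
\]
This completes the proof.\hfill$\square$

\subsection{Asymptotic rate}
Call a rate $R$ \emph{certifiable} at threshold $\omega$ if, for some $\tau$ and some $\delta_n\to0$, the accepting state satisfies $H^{\delta_n}_{\min}(\bA_{\rm key}|E)\ge Rn$ for all large $n$ and all attacks.

\begin{theorem}\label{thm:opt}
For $\omega<\omega_Q$ and storage of size $o(n)$, the supremum of certifiable rates is $\lambda(\omega)$.
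\end{theorem}
\begin{proof}
Corollary~\ref{cor:wse}, with $\tau$ and $\varepsilon$ small, certifies every smaller rate.

For the converse, note that the convex function $\lambda$ is continuous below $\omega_Q$. So for each $\varepsilon>0$ some one-round strategy has score above $\omega$ and $H(A|X,K)<\lambda(\omega)+\varepsilon$. Let Bob use it independently in each round, performing the further measurement in key rounds. By the law of large numbers, with probability tending to one, Alice accepts and $P(\bA_{\rm key}|\bX,K)\ge2^{-(\lambda(\omega)+\varepsilon)n}$. Thus $\bA_{\rm key}$ lies in a list of at most $2^{(\lambda(\omega)+\varepsilon)n}$ strings known to Bob. This remains true with probability $1-o(1)$ after smoothing, so no rate above $\lambda(\omega)+\varepsilon$ is certifiable.
\end{proof}

For the CHSH test, all alphabets are binary and $V=4(-1)^{a+b+xy}$. The score is the usual CHSH value $S$. The following lemma, proved in Appendix~\ref{app:chsh}, evaluates the rate.

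\begin{lemma}\label{lem:chsh}
For $\alpha\in[0,\pi/2]$, let
\[
S(\alpha)=2\sqrt{1+\sin\alpha},\qquad
u(\alpha)=\min_\beta\frac12\Big[h\Big(\cos^2\frac\beta2\Big)+h\Big(\cos^2\frac{\alpha-\beta}2\Big)\Big].
\]
For the CHSH test, $\lambda$ is the largest convex function on $[2,2\sqrt2]$ with $\lambda(S(\alpha))\le u(\alpha)$ for all $\alpha$. Moreover,
\begin{equation}\label{eq:explicit}
\frac12\ge\lambda(S)\ge\frac12-\frac S8\sqrt{8-S^2}.
\end{equation}
\end{lemma}

Protocol~\ref{pt:wse} is therefore secure at every threshold $S\in(2,2\sqrt2)$, against storage of size $\nu n$ for any $\nu<\lambda(S)$, once $\tau$ is small enough.

\section{Application to Oblivious Transfer}
We construct randomized OT. Alice obtains $M_0,M_1\in\{0,1\}^\ell$, and Bob, with choice bit $c$, should obtain $M_c$. There are three requirements.
\begin{enumerate}
\item Completeness: if both parties are honest, Alice accepts and Bob outputs $M_c$, except with probability $\delta_c$.
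\item Receiver privacy: the final state of dishonest Alice does not depend on $c$.
\item Sender security, as in~\cite{DFRSS}: for every dishonest Bob, with final system $E$, there is a random bit $C$ such that the subnormalized accepting state satisfies
\[
\tfrac12\big\|\rho_{M_{1-C}M_CCE}-2^{-\ell}\mathbb{I}\otimes\rho_{M_CCE}\big\|_1\le\delta_s .
\]
\end{enumerate}

\subsection{Protocol}
Suppose that honest devices act independently in each round and have CHSH value $S>\omega$. Suppose also that, in a key round with $X_i'=X_i$, the outputs $A_i'$ and $A_i$ differ with probability at most $Q<1/2$. Put $r=\lceil(h(Q)+\varepsilon)n/2\rceil$.

\begin{protocol}[Oblivious transfer]\label{pt:ot}
\leavevmode
\begin{enumerate}
\item The parties run Protocol~\ref{pt:wse} with the CHSH test, and stop if Alice rejects.
\item Bob sends $d_i=X_i\oplus X_i'\oplus c$ for each key round. For $j=0,1$, let $\bA^{(j)}$ be Alice's outputs in the key rounds with $d_i=j$.
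\item For $j=0,1$, Alice draws independent $2$-universal hash functions $g_j$ and $f_j$, with $r$ and $\ell$ output bits. She sends $g_j$, $f_j$ and $g_j(\bA^{(j)})$, and outputs $M_j=f_j(\bA^{(j)})$.
\item Among the strings with the announced value of $g_c$, Bob finds one nearest to his outputs in the rounds with $d_i=c$. He outputs its image under $f_c$.
\end{enumerate}
\end{protocol}

\begin{theorem}\label{thm:ot}
Protocol~\ref{pt:ot} has perfect receiver privacy and $\delta_c=2^{-\Omega(n)}$. Let $r'=2r+2\tau n$, and let $\kappa,\delta_n$ be as in Theorem~\ref{thm:main}. Against storage of size $q$,
\[
\delta_s\le\delta_n+2^{\,\ell+q/2-(\kappa-r')/4}.
\]
\end{theorem}

\begin{remark}
Two devices are enough. Since the proof lets Bob control the testing device, he may answer the tests himself. His privacy is unaffected if he gives all test answers before entering any $X_i'$. His device must then hold its systems until the tests are over.
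\end{remark}

\subsection{Achievable rate}
Letting $\omega\to S$ and $\tau,\varepsilon\to0$ gives the following.

\begin{corollary}
Let $R<\frac12(\lambda(S)-h(Q))$. For suitable parameters, Protocol~\ref{pt:ot} has errors $2^{-\Omega(\sqrt n)}$ whenever $2\ell+q\le Rn$.
\end{corollary}

Every CHSH violation thus suffices if $Q$ is small enough. For ideal devices the condition is $R<1/4$. For depolarized EPR pairs, $S=2\sqrt2(1-2Q)$. At $Q=0.028$, inequality~\eqref{eq:explicit} gives $\lambda(S)>0.188$, whereas $h(Q)<0.185$. So error rates up to $2.8\%$ are tolerated.

\subsection{Proof of Theorem~\ref{thm:ot}}
\subsubsection{Honest case}
By Hoeffding's inequality, the following hold except with probability $2^{-\Omega(n)}$. Alice accepts, at most $n/2$ key rounds have matching inputs, and these rounds contain at most $Qn/2$ errors. Then at most $2^{h(Q)n/2}$ strings are as close to Bob's string as $\bA^{(c)}$ is. One of the others collides with $\bA^{(c)}$ under $g_c$ with probability at most $2^{-\varepsilon n/2}$.

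\subsubsection{Dishonest Alice}
Bob's inputs $X_i'$ are uniform and independent of Alice's system. His only message is therefore uniform, whatever the value of $c$.

\subsubsection{Dishonest Bob}
We use a variant of min-entropy splitting~\cite{DFRSS}. Let $Z$ consist of $g_0(\bA^{(0)})$, $g_1(\bA^{(1)})$ and Alice's outputs in test rounds. Fix $\bX$, $K$, $(d_i)$, $g_0$ and $g_1$, with at most $2\tau n$ test rounds. Then $Z$ is a function of $\bA$ with at most $2^{r'}$ values.

Call a value of $(\bA^{(0)},Z)$ \emph{light} if its probability under $P(\,\cdot\,|\bX,K)$ is at most $2^{-(\kappa+r')/2}$, and \emph{heavy} otherwise. Set $C=1$ if the actual value is light and $C=0$ if it is heavy. Neither $C$ nor acceptance depends on $f_0,f_1$. Delete the event in~\eqref{eq:main}, which contributes at most $\delta_n$ to $\delta_s$.

We bound guessing probabilities on the two remaining accepting branches. In the erased experiment, Bob generates $(d_i)$ from $\bX,K$ and independent resources. So each value $\ba$ of $\bA$ has weight at most $P(\ba|\bX,K)$.
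\begin{itemize}
\item On the branch $C=1$, give Bob $Z$, $f_1$ and $M_1$, and let him guess $\bA^{(0)}$. There are at most $2^{r'+\ell}$ values of $(Z,M_1)$. For each, a correct guess has weight at most $2^{-(\kappa+r')/2}$. The total is at most $2^{\ell-(\kappa-r')/2}$.
\item On the branch $C=0$, give Bob $Z$, $f_0$ and $\bA^{(0)}$, and let him guess $\bA^{(1)}$. There are at most $2^{(\kappa+r')/2}$ heavy values. For each, a guess specifies all of $\bA$ and so has weight at most $2^{-\kappa}$. The total is at most $2^{-(\kappa-r')/2}$.
\end{itemize}
By Lemma~\ref{lem:erase}, both real guessing probabilities are at most $2^{q+\ell-(\kappa-r')/2}$. Apply Lemma~\ref{lem:lhl} with $f_0$ on the first branch and $f_1$ on the second, and add the two distances.\hfill$\square$

\section{String Commitment from Any Nonlocal Correlation}
\subsection{Task Definition}
Now each party has a single device, and all messages are classical. Honest devices implement independent copies of a non-signalling correlation $P(a,b|x,y)$. An unstructured device may perform one joint measurement that depends on its whole input string. The correlation is \emph{local} if it is a mixture of products $P(a|x)P(b|y)$.

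A commitment to $M\in\{0,1\}^\ell$ has rate $\ell/n$ and three error parameters.
\begin{enumerate}
\item Completeness: an honest opening fails with probability at most $\delta_c$.
\item Hiding: after the commit phase, dishonest Bob's states for any two messages are within trace distance $\delta_h$.
\item Binding: for every commit strategy of Alice there is a message $\hat M$, determined by the classical data at the end of the commit phase, with the following property. Under every opening strategy, Bob accepts a message other than $\hat M$ with probability at most $\delta_b$.
\end{enumerate}

\subsection{Protocol}
Let $V$ take values in $[0,1]$, and let $\omega_P$ be its mean under $P$ with uniform inputs. For a function $\beta:\cY\to\cB$ and $s>0$, define
\[
v_\beta(x)=\max_a\E_YV(x,Y,a,\beta(Y)),\qquad\psi(s)=\max_\beta\log\E_X2^{s\,v_\beta(X)},
\]
with $X,Y$ uniform. Fix $\omega<\omega_P$, $s>0$ and $\xi,\varepsilon\in(0,1)$, and put
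\[
\chi=2+\log(|\cY||\cB|),\qquad R=s\omega-\psi(s)-(1+s)\chi\,\xi^{1/4}.
\]
Set $\ell_1=\lceil(\log|\cX|-R+\varepsilon)n\rceil$, $\ell_2=\lceil\varepsilon n\rceil$ and $N=\lceil\ell_1/(\varepsilon n)\rceil+1$. Note that $N=O(1)$. The conditional typical set of~\cite{WHT} is replaced by
\[
\cT(\bx,\ba)=\Big\{(\by,\bb):\frac1n\sum_iV(x_i,y_i,a_i,b_i)\ge\omega\Big\}.
\]
As in~\cite{DFSS,AK}, the committer's secret is her choice of measurement. The two rounds of hashing are those of~\cite{DKS,CDN}.

\begin{protocol}[String commitment]\label{pt:com}
\leavevmode

\emph{Commit phase.}
\begin{enumerate}
\item Alice and Bob enter uniform strings $\bX$ and $\bY$, read $\bA$ and $\bB$, and wait.
\item Bob sends an $N$-wise independent hash function $g_1$ with $\ell_1$ output bits, and Alice returns $g_1(\bX)$. Bob then sends a $2$-universal $g_2$ with $\ell_2$ output bits, and Alice returns $g_2(\bX)$.
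\item Alice sends a $2$-universal $f$ with $\ell$ output bits, together with $M\oplus f(\bX)$.
\end{enumerate}

\emph{Reveal phase.} Alice sends $(\bX,\bA)$. Bob accepts if both hash values are correct and $(\bY,\bB)\in\cT(\bX,\bA)$. He recovers $M$ using $f(\bX)$.
\end{protocol}

\begin{theorem}\label{thm:com}
Against unstructured devices, unbounded Bob, and Alice with storage of size $q$, Protocol~\ref{pt:com} satisfies
\[
\delta_c\le e^{-2(\omega_P-\omega)^2n},\qquad
\delta_h\le2\cdot2^{(\ell-(R-2\varepsilon)n)/2},\qquad
\delta_b\le2^{q-\xi n}+(1+N^2)2^{-\varepsilon n}.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:com}}
The bound on $\delta_c$ is Hoeffding's inequality.

\subsubsection{Proof of hiding}
Before the hashing, $\bX$ is uniform and independent of Bob's system. Bob could guess Alice's two hash values at random and be right with probability $2^{-\ell_1-\ell_2}$. After receiving them, he therefore guesses $\bX$ with probability at most $2^{\ell_1+\ell_2}|\cX|^{-n}\le4\cdot2^{-(R-2\varepsilon)n}$. Lemma~\ref{lem:lhl} and the triangle inequality give the bound on $\delta_h$.

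\subsubsection{Proof of binding}
In~\cite{WHT}, binding comes from the min-entropy of Bob's channel output. The output of an unstructured device need not have any entropy, but its input does. The next lemma, proved in Appendix~\ref{app:list}, shows that this is enough.

\begin{lemma}\label{lem:list}
Let $(\bY,\bB)$ have any joint distribution in which $\bY$ is uniform. Let $\cL$ be the set of $\bx$ for which some $\ba$ satisfies $\Pr[(\bY,\bB)\in\cT(\bx,\ba)]\ge2^{-\xi n}$. Then $|\cL|\le|\cX|^n2^{-Rn}$.
\end{lemma}

Bob's input is uniform given Alice's record $K$. Let $\cL_K$ be the set that the lemma assigns to the distribution of $(\bY,\bB)$ given $K$. Then $|\cL_K|\le2^{\ell_1-\varepsilon n}$.

The probability that some $N$ elements of $\cL_K$ share a value of $g_1$ is at most
\[
|\cL_K|^N2^{-\ell_1(N-1)}\le2^{\ell_1-\varepsilon nN}\le2^{-\varepsilon n}.
\]
Otherwise, fewer than $N$ elements agree with Alice's first reply. The function $g_2$ is drawn after that reply, so it separates them except with probability $N^22^{-\varepsilon n}$. Outside these two events, at most one $\hat\bx\in\cL_K$ agrees with both replies. Let $\hat M$ be the message that $\hat\bx$ opens, or a fixed message if there is no unique such string.

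To open another message, Alice must then use some $\bx\notin\cL_K$. In the erased experiment, her opening is independent of $(\bY,\bB)$ given $K$, because Bob's messages are fresh randomness. An opening outside $\cL_K$ is thus accepted with probability at most $2^{-\xi n}$. Lemma~\ref{lem:erase} gives the remaining term $2^{q-\xi n}$.\hfill$\square$

\subsection{Asymptotic rate}
\begin{theorem}\label{thm:iff}
\leavevmode
\begin{enumerate}
\item If $P$ is nonlocal, there is a score $V$ for which $R_P:=\sup_{s>0}[s\omega_P-\psi(s)]$ is positive. Every rate below $R_P$ is achievable with exponentially small errors against storage of size $\nu n$, for some $\nu>0$ that depends on the rate.
\item If $P$ is local, every DI commitment protocol based on $P$ has $2\delta_c+\delta_h+2\delta_b\ge1$, even against adversaries with no quantum memory.
\end{enumerate}
\end{theorem}
\begin{proof}
1) A hyperplane separates $P$ from the local polytope. After rescaling, it gives a $V$ with values in $[0,1]$ and $\omega_P>\omega_L:=\max_\beta\E_Xv_\beta(X)$. Since $\psi(s)=s\omega_L+O(s^2)$, we have $R_P>0$. Given a rate below $R_P$, choose $s$, then $\omega$ close to $\omega_P$, and then $\xi,\varepsilon$ small, so that $R-2\varepsilon$ exceeds that rate. Apply Theorem~\ref{thm:com} with $\nu=\xi/2$.

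2) We use the classical resampling argument. Either party can build devices that follow the local model and can keep the hidden variables. Let $T$ consist of these variables and the commit transcript. Given $T$, the private records of the two parties are independent, and the distribution of Bob's record does not depend on the message. By hiding, the distributions of $T$ for two messages $M\ne M'$ are within $\delta_h$.

Let Alice commit honestly to $M$. She can open $M$ with probability at least $1-\delta_c$. She can also redraw her record from its distribution given $T$ and the message $M'$, and so open $M'$ with probability at least $1-\delta_c-\delta_h$. By binding, these two probabilities sum to at most $1+2\delta_b$.
\end{proof}

For the CHSH game, let $V$ indicate a win. Each $v_\beta$ takes the values $1$ and $1/2$, and so $R_P=1-h(2-2\omega_P)$ for $\omega_P>3/4$. At the quantum maximum this is about $0.128$ bits per pair. The same number is the one-sided measurement dependence needed to simulate the violation~\cite{HB}.

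\section{Conclusion}
We proved that the protocol of Kaniewski and Wehner is secure against general attacks for every CHSH violation. For any Bell test, memory in the devices does not lower the asymptotic min-entropy rate. This gives DI oblivious transfer with explicit tolerance to noise and storage. We also identified Bell nonlocality as the exact requirement for DI commitment.

Some limitations remain. Our security statements are stand-alone. The guarantee for the OT receiver is privacy of his choice, in the spirit of~\cite{KW}, whereas~\cite{BCJK} achieves composable security for almost perfect devices. Theorem~\ref{thm:main} requires Alice to operate her device one round at a time, and its error is $2^{-\Omega(\sqrt n)}$. We do not claim that the OT and commitment rates are optimal. Finally, Protocol~\ref{pt:ot} needs well-correlated key rounds as well as a Bell violation. We leave open whether every nonlocal correlation gives DI oblivious transfer.

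\appendices
\section{Proof of Lemma~\ref{lem:chsh}}\label{app:chsh}
The reduction to qubits follows~\cite{Rib}, and the quantity $\frac S4\sqrt{8-S^2}$ is the anticommutator bound of~\cite{KW}. Let $F$ be the largest convex function with $F(S(\alpha))\le u(\alpha)$. It is nonnegative and vanishes at $2$, so it is nondecreasing.

\textbf{Step 1:} $\lambda\ge F$.

By Naimark dilation, we may assume that Alice's observables $O_0,O_1$ square to the identity. By Jordan's lemma, after padding the space if necessary, they are direct sums of traceless qubit observables. Let $\alpha_j$ be the angle between the two Bloch axes in block $j$, and let $p_j$ be the weight of that block in Alice's reduced state $\rho$. The formulas for $S(\alpha)$ and $u(\alpha)$ are invariant under $\alpha\mapsto\pi-\alpha$, so they cover all $\alpha_j\in[0,\pi]$.

Bob's observables have norm at most one. Hence
\[
\text{score}\le\tr\rho\big(|O_0+O_1|+|O_0-O_1|\big)=\sum_jp_j\Big(2\cos\frac{\alpha_j}2+2\sin\frac{\alpha_j}2\Big)=\sum_jp_jS(\alpha_j).
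\]
The block label $J$ can be measured jointly with $A$. Given $K$ and $J=j$, Alice holds a qubit. Its average outcome entropy is a concave function of the projection of its Bloch vector onto the plane of the two axes. The minimum is attained on the unit circle and equals $u(\alpha_j)$. If the score is at least $S$, it follows that
\[
H(A|X,K)\ge H(A|X,K,J)\ge\sum_jp_ju(\alpha_j)\ge F\Big(\sum_jp_jS(\alpha_j)\Big)\ge F(S).
\]

\textbf{Step 2:} $\lambda\le F$.

Take an EPR pair, with Alice's axes at angle $\alpha$. Test measurements along the two bisectors give score $S(\alpha)$. Let the further measurement steer Alice's qubit to the minimizing direction or to its opposite. Both outcomes give entropy $u(\alpha)$. Thus $\lambda(S(\alpha))\le u(\alpha)$, and $\lambda\le F$ by convexity of $\lambda$.

\textbf{Step 3:} The explicit bounds.

The choice $\beta=0$ gives $u\le1/2$. From $h(z)\ge4z(1-z)$ we get
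\[
u(\alpha)\ge\min_\beta\frac{\sin^2\beta+\sin^2(\alpha-\beta)}2=\frac{1-\cos\alpha}2 .
\]
For $S=S(\alpha)$ we have $\cos\alpha=\frac S4\sqrt{8-S^2}$. This function of $S$ is concave, being the inverse of the decreasing concave function $z\mapsto\sqrt{2+2z}+\sqrt{2-2z}$ on $[0,1]$. The right side of~\eqref{eq:explicit} is therefore a convex minorant, and so is at most $F$.\hfill$\square$

\section{Proof of Lemma~\ref{lem:list}}\label{app:list}
\textbf{Step 1:} Preparation.

Assume $\cL\ne\emptyset$, and fix a witness $\ba(\bx)$ for each $\bx\in\cL$. We define a new experiment. Draw $\bX$ uniformly from $\cL$ and put $\bA=\ba(\bX)$. Then draw $(\bY,\bB)$ from the original distribution conditioned on $\cT(\bX,\bA)$. For each value of $\bX$, this conditional distribution is at most $2^{\xi n}$ times the original one. Hence
\begin{equation}\label{eq:prep}
I(\bX;\bY\bB)\le\xi n,\qquad H(\bY)\ge n\log|\cY|-\xi n .
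\end{equation}

\textbf{Step 2:} Reduction to one coordinate.

We condition on a few random coordinates, as in correlation rounding~\cite{RT}. Let $J_1,J_2,\dots$ be independent uniform indices, and let $k=\lceil\sqrt\xi\,n\rceil$. Let $\Lambda_j$ consist of $J_1,\dots,J_{j+1}$ and the entries of $(\bY,\bB)$ at $J_1,\dots,J_j$. By the chain rule and~\eqref{eq:prep},
\[
\sum_{j=0}^{k-1}I(\bX;Y_{J_{j+1}}B_{J_{j+1}}|\Lambda_j)\le\xi n .
\]
Choose $j<k$ whose term is at most $\sqrt\xi$. Put $\Lambda=\Lambda_j$, and let $X,A,Y,B$ be the entries at $J_{j+1}$. Then $\E V(X,Y,A,B)\ge\omega$ and
\begin{equation}\label{eq:indep}
I(XA;YB|\Lambda)\le\sqrt\xi .
\end{equation}
Since $j\le\sqrt\xi\,n$, the revealed entries carry at most $(\chi-2)\sqrt\xi\,n$ bits. Subadditivity of entropy and~\eqref{eq:prep} give
\begin{align}
H(X|\Lambda)&\ge\tfrac1n\log|\cL|-(\chi-2)\sqrt\xi,\label{eq:hx}\\
H(Y|\Lambda)&\ge\log|\cY|-\xi-(\chi-2)\sqrt\xi.\label{eq:hy}
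\end{align}

\textbf{Step 3:} Comparison with a deterministic device.

Let $P'$ be the distribution of $(\Lambda,X,A,Y,B)$. Define $P''$ by keeping the distribution of $(\Lambda,X,A)$, drawing $Y$ uniformly and independently, and drawing $B$ from $P'(\,\cdot\,|Y,\Lambda)$. By~\eqref{eq:indep} and~\eqref{eq:hy},
\[
D(P'\|P'')=I(XA;YB|\Lambda)+\log|\cY|-H(Y|\Lambda)\le\chi\sqrt\xi .
\]
Pinsker's inequality gives $\E_{P''}V\ge\omega-\chi\xi^{1/4}$.

Under $P''$, we can write $B=\beta(Y)$ for a random function $\beta$ that is independent of $(X,A,Y)$ given $\Lambda$. Then $\E_{P''}V\le\E v_\beta(X)$ and $H(X|\Lambda,\beta)=H(X|\Lambda)$. For every value of $(\Lambda,\beta)$, apply the Gibbs inequality $H(X)+\E f(X)\le\log\sum_x2^{f(x)}$ with $f=sv_\beta$. Averaging yields
\[
H(X|\Lambda)+s(\omega-\chi\xi^{1/4})\le\log|\cX|+\psi(s).
\]
Together with~\eqref{eq:hx}, this gives $\frac1n\log|\cL|\le\log|\cX|-R$.\hfill$\square$

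\begin{thebibliography}{99}
\bibitem{Kil} J.~Kilian, ``Founding cryptography on oblivious transfer,'' in \emph{Proc. STOC}, 1988.
\bibitem{May} D.~Mayers, ``Unconditionally secure quantum bit commitment is impossible,'' \emph{Phys. Rev. Lett.}, vol.~78, p.~3414, 1997.
\bibitem{LC} H.-K. Lo and H.~F. Chau, ``Is quantum bit commitment really possible?,'' \emph{Phys. Rev. Lett.}, vol.~78, p.~3410, 1997.
\bibitem{DFSS} I.~Damg{\aa}rd, S.~Fehr, L.~Salvail, and C.~Schaffner, ``Cryptography in the bounded-quantum-storage model,'' \emph{SIAM J. Comput.}, vol.~37, pp.~1865--1890, 2008.
\bibitem{DFRSS} I.~Damg{\aa}rd, S.~Fehr, R.~Renner, L.~Salvail, and C.~Schaffner, ``A tight high-order entropic quantum uncertainty relation with applications,'' in \emph{Proc. CRYPTO}, 2007.
\bibitem{WST} S.~Wehner, C.~Schaffner, and B.~M. Terhal, ``Cryptography from noisy storage,'' \emph{Phys. Rev. Lett.}, vol.~100, p.~220502, 2008.
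\bibitem{KWW} R.~K{\"o}nig, S.~Wehner, and J.~Wullschleger, ``Unconditional security from noisy quantum storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, pp.~1962--1984, 2012.
\bibitem{WHT} J.~Wu, M.~Hayashi, and M.~Tomamichel, ``String commitment from unstructured noise,'' arXiv:2501.00281.
\bibitem{Sil} J.~Silman, A.~Chailloux, N.~Aharon, I.~Kerenidis, S.~Pironio, and S.~Massar, ``Fully distrustful quantum cryptography,'' arXiv:1101.5086.
\bibitem{AMPS} N.~Aharon, S.~Massar, S.~Pironio, and J.~Silman, ``Device-independent bit commitment based on the CHSH inequality,'' arXiv:1511.06283.
\bibitem{AK} E.~Adlam and A.~Kent, ``Device-independent relativistic quantum bit commitment,'' arXiv:1504.00944.
\bibitem{BCJZ} R.~Batra, Z.~Chen, R.~Jain, and Y.~Zhang, ``Robust and leakage-resilient device-independent oblivious transfer in MiniQCrypt,'' arXiv:2610.01421.
\bibitem{KW} J.~Kaniewski and S.~Wehner, ``Device-independent two-party cryptography secure against sequential attacks,'' \emph{New J. Phys.}, vol.~18, p.~055004, 2016.
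\bibitem{Rib} J.~Ribeiro, L.~P. Thinh, J.~Kaniewski, J.~Helsen, and S.~Wehner, ``Device-independence for two-party cryptography and position verification,'' arXiv:1606.08750.
\bibitem{BCJK} R.~Batra, S.~Chakraborty, R.~Jain, and U.~Kapshikar, ``A robust and composable device-independent protocol for oblivious transfer using (fully) untrusted quantum devices in the bounded storage model,'' arXiv:2404.11283.
\bibitem{DFR} F.~Dupuis, O.~Fawzi, and R.~Renner, ``Entropy accumulation,'' arXiv:1607.01796.
\bibitem{MFSR} T.~Metger, O.~Fawzi, D.~Sutter, and R.~Renner, ``Generalised entropy accumulation,'' arXiv:2203.04989.
\bibitem{PMLA} S.~Pironio, Ll.~Masanes, A.~Leverrier, and A.~Ac{\'\i}n, ``Device-independent quantum key distribution secure against adversaries with no long-term quantum memory,'' arXiv:1211.1402.
\bibitem{WW} S.~Wolf and J.~Wullschleger, ``Bit commitment from weak non-locality,'' arXiv:quant-ph/0508233.
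\bibitem{WWW} S.~Winkler, J.~Wullschleger, and S.~Wolf, ``Bit commitment from non-signaling correlations,'' arXiv:0811.3589.
\bibitem{Tom} M.~Tomamichel, \emph{Quantum Information Processing with Finite Resources}. Springer, 2016.
\bibitem{TSSR} M.~Tomamichel, C.~Schaffner, A.~Smith, and R.~Renner, ``Leftover hashing against quantum side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, pp.~5524--5535, 2011.
\bibitem{JPY} R.~Jain, A.~Pereszl{\'e}nyi, and P.~Yao, ``A parallel repetition theorem for entangled two-player one-round games under product distributions,'' in \emph{Proc. CCC}, 2014.
\bibitem{HJW} L.~P. Hughston, R.~Jozsa, and W.~K. Wootters, ``A complete classification of quantum ensembles having a given density matrix,'' \emph{Phys. Lett. A}, vol.~183, pp.~14--18, 1993.
\bibitem{DKS} I.~Damg{\aa}rd, J.~Kilian, and L.~Salvail, ``On the (im)possibility of basing oblivious transfer and bit commitment on weakened security assumptions,'' in \emph{Proc. EUROCRYPT}, 1999.
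\bibitem{CDN} C.~Cr{\'e}peau, R.~Dowsley, and A.~C.~A. Nascimento, ``On the commitment capacity of unfair noisy channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, pp.~3745--3752, 2020.
\bibitem{HB} M.~J.~W. Hall and C.~Branciard, ``Measurement-dependence cost for Bell nonlocality: causal vs retrocausal models,'' arXiv:2007.11903.
\bibitem{RT} P.~Raghavendra and N.~Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. SODA}, 2012.
\end{thebibliography}
\end{document}
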